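\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\ZFC{\textup{\textsf{ZFC}}}
\def\ZF{\textup{\textsf{ZF}}}
\def\NCC{\textup{\textsf{NCC}}}
\def\CH{\textup{\textsf{CH}}}
\def\RCAo{\textup{\textsf{RCA}}_{0}^{\omega}}
\def\cc{{\mathfrak c}}

\begin{document}
\title[The Continuum Hypothesis and realisers for choice]{The Continuum Hypothesis and realisers for the Axiom of Choice\\ {\tiny where one bit suffices}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Normann and Sanders have shown that the \emph{Continuum Hypothesis} holds exactly when their weak choice principle $\NCC$ has a \emph{countably based} partial realiser. We give a simpler proof of this equivalence. The original argument has the realiser output entire reals and then analyses the conflicts between the partial functions that determine these outputs. We only ask for one bit: given two sets, point to a non-empty one. On pairs of singletons, the answers already form a Sierpi\'nski decomposition of the plane. As a by-product, the same bit settles a conjecture of Normann and Sanders: some partial realiser fails to compute Kleene's $\exists^{3}$ relative to every type two functional if and only if the continuum is a regular cardinal.
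\end{abstract}

\maketitle

\section{Introduction}
To fix the setting at once: we work in $\ZFC$, `countable' includes `finite', and `computable' refers to Kleene's schemes S1-S9.

\subsection{Short summary}
The principle $\NCC$ is a fragment of countable choice, provable in $\ZF$, that Normann and Sanders introduced in \cite{NS} for use in higher-order Reverse Mathematics. A \emph{realiser} for $\NCC$ is a functional that outputs the associated choice function. The headline result on these functionals is \cite[Theorem 4.19]{NS}, which involves the Continuum Hypothesis ($\CH$ for short) as follows.
\begin{center}
\emph{$\NCC$ has a countably based partial realiser if and only if $\CH$ holds.}
\end{center}
The aim of this paper is a simpler proof of this theorem. The definitions are in Section \ref{prelim} and the complete proof, which needs no lemmas or cited results, is in Section \ref{main}. Section \ref{more} contains two supplements on which that proof does not depend.

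\subsection{Overview}
We compare the two proofs in Section \ref{compare} and describe the supplements in Section \ref{beyond}.

\subsubsection{From reals to bits}\label{compare}
First of all, the substance of the theorem is the derivation of $\CH$ from a realiser. In \cite{NS}, this is done in the following steps.
\begin{itemize}
\item[(a)] Each $f\in 2^{\N}$ is coded into an instance of $\NCC$ whose only choice function is $f$. A countable partial function $Z_{f}$ forcing this output is selected.
\item[(b)] The countable set $A_{f}$ of reals mentioned by $Z_{f}$ is shown to contain $f$.
\item[(c)] For $f\neq g$, the functions $Z_{f}$ and $Z_{g}$ must be incompatible. An analysis of where they disagree shows that $g\notin A_{f}$ implies $f\in A_{g}$.
\item[(d)] It follows by contradiction that $\aleph_{1}$ of the sets $A_{f}$ cover $2^{\N}$.
\end{itemize}
We are not aware of another proof in the literature.

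\smallskip

Secondly, our proof has no coding of reals into outputs and never compares two bases. We offer the realiser the answer $0$, witnessed by $f$, and the answer $1$, witnessed by $g$. If either witness is withdrawn, the answer is forced. Putting the witness back changes the answer in only countably many cases, \emph{by the definition} of `countably based'. This observation replaces (a)--(c), and the covering in (d) can then be read off directly.

\smallskip

Thirdly, as to credit, the final count is due to Sierpi\'nski. He proved in 1919 that $\CH$ holds if and only if the plane is the union of two sets, one countable on every vertical line and the other countable on every horizontal line (see \cite[p.~9]{Sier}). The same count underlies (d), and we carry it out in full. For the easy direction, from $\CH$ to a realiser, we keep the idea from \cite{NS} of searching along a well-ordering, though we search for single witnesses rather than sequences of them.

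\subsubsection{Beyond countable bases}\label{beyond}
The interest of countably based realisers is that they do not compute Kleene's $\exists^{3}$. By contrast, \emph{total} realisers do compute $\exists^{3}$ by \cite[Theorems 4.5 and 4.11]{NS}, and we give a one-paragraph proof in Section \ref{total}.

\smallskip

It is conjectured in \cite[\S4.3.2]{NS} that $\ZFC$ proves the existence of a partial realiser that does not compute $\exists^{3}$ relative to any type two functional. In Section \ref{regular}, we use the above bit to show that such a realiser exists exactly when $\cc:=2^{\aleph_{0}}$ is regular. Since $\cc=\aleph_{\omega_{1}}$ is consistent relative to $\ZFC$ (see \cite[VII.5]{Kunen}), the conjecture is false if $\ZFC$ is consistent.

\section{Preliminaries}\label{prelim}
We recall the two notions from \cite{NS} that occur in the theorem. Below, $Y$ and $Y'$ range over total maps $\N\times\N\times 2^{\N}\to\N$.

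\begin{defi}[Partial realisers]
Call $Y$ an \emph{instance} of $\NCC$ if
\[
(\forall n\in\N)(\exists m\in\N)(\exists h\in 2^{\N})(Y(n,m,h)=0).
\]
A \emph{partial $\NCC$-realiser} is a partial functional $\zeta$ with values in $\N^{\N}$ such that for every instance $Y$, the value $\zeta(Y)$ is defined and satisfies
\[
(\forall n\in\N)(\exists h\in 2^{\N})\big(Y(n,\zeta(Y)(n),h)=0\big).
\]
\end{defi}

\begin{defi}[Bases]\label{base}
Suppose $\zeta(Y)$ is defined. A set $D\subseteq 2^{\N}$ is a \emph{base} for $\zeta(Y)$ if $\zeta(Y')$ is defined and equal to $\zeta(Y)$ whenever $Y'$ agrees with $Y$ on $\N\times\N\times D$. We call $\zeta$ \emph{countably based} if $\zeta(Y)$ has a countable base whenever it is defined.
\end{defi}

Countably based functionals go back to Wainer and Hartley (\cite{Hartley}), while the partial case is developed further in \cite[\S3.3]{NS3}. Definition \ref{base} is the reading used in the proof of \cite[Theorem 4.19]{NS}; weaker readings are covered by Remark \ref{robust}.

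\section{Partial realisers and the Continuum Hypothesis}\label{main}
We now prove the main theorem.

\begin{thm}[Normann--Sanders]\label{CHthm}
There is a countably based partial $\NCC$-realiser if and only if $\CH$ holds.
\end{thm}
\begin{proof}
Let $\zeta$ be such a realiser. For $A,B\subseteq 2^{\N}$, not both empty, define
\begin{equation}\label{bit}
Y_{A,B}(n,m,h):=
\begin{cases}
0 & \text{if } (m=0\wedge h\in A)\vee(m=1\wedge h\in B),\\
1 & \text{otherwise,}
\end{cases}
\end{equation}
and put $b(A,B):=\zeta(Y_{A,B})(0)$. Writing $f$ for $\{f\}$, we have $b(f,\emptyset)=0$ and $b(\emptyset,g)=1$, as these are the only correct answers. Neither value changes if we replace $\emptyset$ by a point outside the associated countable base. Hence:
\begin{itemize}
\item[(I)] for each $f\in 2^{\N}$, we have $b(f,g)=0$ for all but countably many $g$;
\item[(II)] for each $g\in 2^{\N}$, we have $b(f,g)=1$ for all but countably many $f$.
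\end{itemize}
Fix $X\subseteq 2^{\N}$ of size $\aleph_{1}$. By (II), we have
\begin{equation}\label{cover}\textstyle
2^{\N}=\bigcup_{f\in X}\{g\in 2^{\N}: b(f,g)=1\}.
\end{equation}
By (I), this is a union of $\aleph_{1}$ countable sets, and $\CH$ follows.

\smallskip

Conversely, use $\CH$ to well-order $\N\times 2^{\N}$ in type $\omega_{1}$. For an instance $Y$, let $(m_{n},h_{n})$ be the first pair with $Y(n,m_{n},h_{n})=0$ and put $\zeta(Y)(n):=m_{n}$. Only countably many pairs lie at or before some $(m_{n},h_{n})$. Their second coordinates form a base, since any $Y'$ that agrees with $Y$ there has the same first pairs.
\end{proof}

\begin{rem}\label{robust}
The derivation of $\CH$ only uses the number $\zeta(Y)(0)$ and only applies $\zeta$ to instances of $\NCC$. The theorem therefore remains true if the base may depend on the output coordinate, or if Definition \ref{base} is restricted to those $Y'$ that are in the domain of $\zeta$.
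\end{rem}

\section{Realisers and Kleene's third quantifier}\label{more}
We turn to the two supplements. Recall that $\exists^{2}$ and $\exists^{3}$ decide whether a given $g:\N\to\N$, respectively $Z:\N^{\N}\to\N$, has a zero. Feferman's $\mu$ returns the least zero of $g$, and $0$ if there is none.

\subsection{Total realisers}\label{total}
A \emph{weak total realiser} is a total $\zeta$ such that for each instance $Y$ and each $n$, there are $m\leq\zeta(Y)(n)$ and $h\in 2^{\N}$ with $Y(n,m,h)=0$. Every total realiser is clearly a weak one. The following proof merges the four lemmas in \cite[\S4.2]{NS}, from which we take the idea of applying extensionality to the constant input.

\begin{thm}[Normann--Sanders]
Any weak total realiser computes $\exists^{3}$ via a term of G\"odel's $T$, while $\exists^{3}$ computes a total realiser.
\end{thm}
\begin{proof}
Given $\zeta$, put $z(W):=\zeta(\lambda n,m,h.W(m,h))(0)$. If $g$ has a zero, it has one that is at most $z(\lambda m,h.g(m))$, so bounded search yields $\mu$. Put $h^{*}(i):=\mu(\lambda j.h(\langle i,j\rangle))$ and note that $h\mapsto h^{*}$ maps $2^{\N}$ onto $\N^{\N}$. Let $k:=z(\lambda m,h.1)$. Given $Z$, let $W(m,h)$ be $0$ if $m=k+1\wedge Z(h^{*})=0$, and $1$ otherwise. If $Z$ has a zero, then $z(W)>k$. If not, $W$ is constantly $1$ and $z(W)=k$. This yields $\exists^{3}$. Conversely, $\exists^{3}$ computes $\exists^{2}$ and hence $\mu$, and together these give the least $m$ with $(\exists h\in 2^{\N})(Y(n,m,h)=0)$, or $0$ if there is none.
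\end{proof}
The same argument proves the equivalence of the associated existence axioms over Kohlenbach's $\RCAo$ (\cite{Kohl}), where quantifier-free choice provides $\mu$ from $\exists^{2}$.

\subsection{Partial realisers and the cofinality of the continuum}\label{regular}
As in \cite[\S4.3.3]{NS}, a call to a partial realiser $\zeta$ terminates when its argument is total and in the domain of $\zeta$. We use Kleene's substitution theorem in the following form: a total computable functional may be substituted for an argument of type at most two in a terminating computation, uniformly in indices and parameters (see \cite{Kleene} or \cite[Ch.~5]{LN}). In its proof, calls to $\zeta$ are treated like any other use of S8.

\smallskip

The case of successor $\cc$ in the next theorem is announced without proof in \cite[\S4.3.2]{NS}. The device of passing to the first zero in a well-ordering is used in \cite[\S3.3]{NS2} to compute $\exists^{3}$ from other functionals. A precursor is Hartley's theorem that, under $\CH$, a total type three functional that is not countably based computes $\exists^{3}$ relative to some type two functional (\cite{Hartley}).

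\begin{thm}
The following are equivalent.
\begin{enumerate}
\item The cardinal $\cc$ is regular.
\item There is a partial $\NCC$-realiser $\zeta$ such that for no $F$ of type two is $\exists^{3}$ computable in $\zeta$ and $F$.
\end{enumerate}
\end{thm}
\begin{proof}
First of all, let $\cc$ be regular. Define $\zeta$ as in the proof of Theorem \ref{CHthm}, now from a well-ordering of type $\cc$. Each value of $\zeta$ then has a base of size $<\cc$. Fix $F$ and let $\mathbf{1}$ be the type two functional with constant value $1$. To each terminating computation $\{e\}(\zeta,F,\mathbf{1},\vec a)$, with $\vec a$ of types $0$ and $1$, we assign $S\subseteq\N^{\N}$ of size $<\cc$ with the following property:
\begin{center}
if $Z$ is $1$ on $S$, then $\{e\}(\zeta,F,Z,\vec a)$ diverges or has the same value.
\end{center}
We proceed by induction on computations. At a call to $\zeta$ with argument $Y$, fix a base $D$ of size $<\cc$ and take the union of the sets assigned to the computations of $Y(n,m,h)$ for $n,m\in\N$ and $h\in D$. Any other step has countably many immediate subcomputations. We take the union of their sets, and add the point $h$ if the step applies the input $\mathbf{1}$ to $h$. In each case, the induction hypothesis gives the centred property and regularity gives $|S|<\cc$. Now, an index for $\exists^{3}$ would give the same value on $\mathbf{1}$ and on a $\{0,1\}$-valued $Z$ whose only zero lies outside $S$, which is absurd.

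\smallskip

Secondly, let $\cc$ be singular and let $\zeta$ be any partial realiser. From here on, `decidable' means decidable from $\zeta$ and \emph{some} type two functional. In particular, any fixed relation or function on $\N^{\N}$ may be used freely. Call $S\subseteq\N^{\N}$ \emph{searchable} if `$Z$ has a zero in $S$' is a decidable property of $Z$. We must show that $\N^{\N}$ is searchable, and we use the following two facts.
\begin{itemize}
\item[(i)] Countable sets are searchable, using $\exists^{2}$. If $S$ is searchable and $0<|T|\leq|S|$, then so is $T$: take $\pi:\N^{\N}\to\N^{\N}$ with $\pi[S]=T$ and search $S$ for a zero of $Z\circ\pi$.
\item[(ii)] If $I\subseteq\N^{\N}$ and $S_{i}$ is searchable for each $i\in I$, then `$i\in I$ and $Z$ has a zero in $S_{i}$' is a decidable property of $(i,Z)$. Indeed, choose an index $e_{i}$ and a functional $F_{i}$ for each $S_{i}$, code $I$, $i\mapsto e_{i}$, and $(i,h)\mapsto F_{i}(h)$ into one functional, and apply S9. Hence, if $I$ is also searchable, so is $\bigcup_{i\in I}S_{i}$.
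\end{itemize}
Suppose $\N^{\N}$ is not searchable and let $\kappa\leq\cc$ be the least size of a non-searchable set. By (i), $\kappa$ is uncountable and no set of size $\kappa$ is searchable. By (ii), $\kappa$ is regular, and therefore $\kappa<\cc$.

\smallskip

Finally, define the bit $b$ from $\zeta$ via \eqref{bit} and fix $X\subseteq 2^{\N}$ of size $\kappa$. If \eqref{cover} fails, there is $g$ such that $b(f,g)=0$ for at least $\kappa$ many $f$. If \eqref{cover} holds, then since $\kappa<\cc$, there is $f$ such that $b(f,g)=1$ for at least $\kappa$ many $g$. These conclusions are symmetric, so assume the latter. Fix this $f$ and a set $S$ of exactly $\kappa$ such $g$, well-ordered in type $\kappa$.

Given $Z$, let $B_{Z}$ consist of the first zero of $Z$ in $S$ if there is one, and be empty otherwise. The proper initial segments of $S$ have size $<\kappa$ and are thus searchable. By (ii), `$g\in B_{Z}$' is then a decidable property of $(g,Z)$. As $Y_{\{f\},B_{Z}}$ is always an instance of $\NCC$, we can compute $b(f,B_{Z})$ from $Z$. This bit is $1$ if $Z$ has a zero in $S$, and is $b(f,\emptyset)=0$ otherwise. Hence, $S$ is a searchable set of size $\kappa$, a contradiction.
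\end{proof}

\end{document}
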